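\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\nabla}

\begin{document}

\title{Normalized Schr\"odinger equations with critical nonlinearities\\ in arbitrary exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $-\Delta u+\lambda u=u^{p-1}$, $u\in H^1_0(\Omega)$, $\|u\|_{L^2}=m$, outside a smooth obstacle of any size and shape. For the mass-critical exponent $p=2+\frac4N$, $N\ge2$, we prove that a positive solution exists for every $m$ larger than the norm of the ground state of $\R^N$. For star-shaped obstacles this condition is also necessary. For the Sobolev-critical exponent we find a positive solution for every $m>0$, outside any obstacle if $N=3,4$ and outside any star-shaped obstacle if $N\ge5$.
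\end{abstract}

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{Pm}\tag{$P_m$}
\begin{cases}
-\Delta u+\lambda u=|u|^{p-2}u\quad\text{in }\Omega,\\
\lambda\in\R,\qquad u\in S_m:=\{u\in H^1_0(\Omega):\ \|u\|_{L^2}=m\},
\end{cases}
\end{equation}
where $m>0$ and $p$ is one of the two critical exponents $2+\frac4N$ and $2^*=\frac{2N}{N-2}$. By an \emph{exterior domain} we mean a connected open set $\Omega\subset\R^N$, $N\ge2$, with smooth boundary, whose complement $\Omega^c$ is compact and has nonempty interior.

A solution of \eqref{Pm} gives a standing wave $e^{i\lambda t}u(x)$ of the equation $i\Phi_t+\Delta\Phi+|\Phi|^{p-2}\Phi=0$ outside the obstacle $\Omega^c$. The evolution conserves the $L^2$ norm and the energy
\[
I(u)=\frac12\int|\D u|^2\,dx-\frac1p\int|u|^p\,dx ,
\]
and the solutions of \eqref{Pm} are the critical points of $I$ on $S_m$. The basic question is which masses occur.

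When the frequency $\lambda>0$ is prescribed and $p<2^*$, Benci and Cerami \cite{BC} found a positive solution outside small obstacles, and Bahri and Lions \cite{BL} removed the smallness assumption. For prescribed mass and $p<2+\frac4N$, the corresponding results are due to Zhang and Zhang \cite{ZZ} and to Lancelotti and Molle \cite{LM}. For $2+\frac4N<p<2^*$, Appolloni and Molle \cite{AM} obtained a positive solution when the obstacle is small or the mass is large, under a nonexistence hypothesis for the equation with $\lambda=0$. Their solution is modelled on the mountain pass solution of $\R^N$ \cite{Je}, through the linking of \cite{BMRV}. Radial solutions outside a ball, also for $p=2+\frac4N$, are studied in \cite{SH}, and inhomogeneous nonlinearities in \cite{CL}.

At the two ends of the interval considered in \cite{AM} such a model is, in general, missing. Let $p=2+\frac4N$, let $U\in H^1(\R^N)$ be the positive radial solution of $-\Delta U+U=U^{p-1}$, which is unique by \cite{Kw}, and set
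\[
m_0:=\|U\|_{L^2}.
\]
In $\R^N$ positive solutions exist only for $m=m_0$, and in a ball only for $m<m_0$ \cite{NTV}. Concentrating solutions with $m$ close to $m_0$ are constructed in \cite{PPVV}. Recently Gao, Guo, Yan and Yu \cite{GGYY} used degree theory to relate the topology of the domain to the solvability of mass-critical Gross--Pitaevskii systems, for parameters away from certain critical values. For $p=2^*$ and $N=3,4$, the problem in $\R^N$ has no positive solution at all, while in bounded domains positive solutions are known for small masses (see \cite{PVY,CLY}). To our knowledge, neither critical case has been solved in a nonsymmetric exterior domain.

Our main result determines when the mass-critical problem has a solution of negative energy, in every exterior domain. For star-shaped obstacles it determines the whole set of admissible masses.

\begin{theorem}\label{T1}
Let $N\ge2$, $p=2+\frac4N$, and let $\Omega$ be any exterior domain.
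\begin{itemize}
\item[(i)] For every $m>m_0$, problem \eqref{Pm} has a positive, exponentially decaying solution $u$, with $\lambda>0$ and $I(u)<0$.
\item[(ii)] If $m\le m_0$, then $I>0$ on $S_m$. If moreover $\Omega^c$ is star-shaped, then \eqref{Pm} has no solution.
\end{itemize}
\end{theorem}

The proof uses a linking whose dimension grows with the mass. If $km_0^2<m^2\le(k+1)m_0^2$, a function of very negative energy concentrates near at least one and at most $k$ points, and these points lie outside the obstacle. Hence the low sublevels of $I$ contain a noncontractible copy of the space of formal barycenters of order $k$ of the sphere $\mathbb S^{N-1}$. These spaces were introduced by Bahri and Coron \cite{BaCo}, and our use of them follows the scheme devised by Djadli and Malchiodi \cite{DM} for Liouville-type equations. The barycenters can be contracted through functions much wider than the obstacle, and this makes the min-max level \emph{negative}.

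The sign of the level is the key to compactness. By the Pohozaev identity, a solution of negative energy exerts a definite pressure on the obstacle. We show that this pressure would vanish along a sequence with $\lambda\to\infty$. No quantization of the blow-up is needed, so the resonant masses $m^2=2m_0^2,3m_0^2,\dots$ are covered as well. Copies of $U$ might still escape to infinity, and since they have zero energy no comparison of levels can detect them. We exclude them by moving planes in a direction along which the reflected obstacle meets no peak.

To state the second result we recall the Morse index.

\begin{definition}
Let $u\ge0$ solve $-\Delta u+\lambda u=u^{p-1}$ in $H^1_0(\Omega)$. Then $i(u)$ is the supremum of the dimensions of the subspaces of $H^1_0(\Omega)$ on which the form $\int\big(|\D\varphi|^2+(\lambda-(p-1)u^{p-2})\varphi^2\big)$ is negative definite. The constrained index $\widetilde i(u)$ is defined in the same way, using subspaces of $\{\varphi:\int u\varphi=0\}$. Thus $i(u)\le\widetilde i(u)+1$.
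\end{definition}

For obstacles of general shape in dimension $N\ge5$ we use the hypothesis introduced in \cite{AM}:
\begin{equation}\label{NE}\tag{NE$_{\Omega,m}$}
\text{no positive }u\in H^1_0(\Omega)\text{ satisfies }\ \Delta u+u^{p-1}=0,\quad i(u)\le N+2,\quad \|u\|_{L^2}<m .
\end{equation}

\begin{theorem}\label{T2}
Let $N\ge3$, $p=2^*$, and let $\Omega$ be an exterior domain.
\begin{itemize}
\item[(i)] If $N\in\{3,4\}$, or if $\Omega^c$ is star-shaped, then for every $m>0$ problem \eqref{Pm} has a positive solution $u$ with $\lambda>0$ and $\widetilde i(u)\le N+1$.
\item[(ii)] In all the other cases the same conclusion holds, with $\lambda\ge0$, for every $m>0$ satisfying \eqref{NE}.
\end{itemize}
\end{theorem}

Here we do not prove strong convergence of Palais--Smale sequences. Sobolev bubbles carry no mass, so the weak limit solves \eqref{Pm} as soon as the multipliers converge to a positive number.

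\begin{remark}
In $\R^N$, every solution of the mass-critical evolution equation with negative energy and finite variance blows up \cite{Gl}. By Theorem \ref{T1}, this criterion fails outside every obstacle and at every mass for which negative energy is possible.
\end{remark}

\begin{remark}
Neither theorem restricts the size of the obstacle. We do not know whether \eqref{NE} can be dropped from Theorem \ref{T2}(ii). The exponents strictly between $2+\frac4N$ and $2^*$ are not considered here.
\end{remark}

In Section \ref{S2} we collect some tools and build the linking for the mass-critical problem. In Section \ref{S3} we solve approximating problems on bounded domains. Section \ref{S4} contains the compactness analysis and the proof of Theorem \ref{T1}. Section \ref{S5} is devoted to Theorem \ref{T2}.

\section{Notations, linking structure and bounded PS sequences}\label{S2}

\textbf{Notations.}
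\begin{itemize}
\item $B_s(y)$ is the open ball of radius $s$ centered at $y$, and $B_s=B_s(0)$. After a translation we fix $0<r<\varrho$ with $B_r\subset\Omega^c\subset B_\varrho$. For $R>\varrho$ we set $\Omega_R=\Omega\cap B_R$.
\item $\nu$ is the outer unit normal of the domain under consideration. Thus $\Omega^c$ is star-shaped with respect to $x_0$ if $(x-x_0)\cdot\nu\le0$ on $\partial\Omega$.
\item $|\cdot|_q$ and $\|\cdot\|$ are the norms of $L^q$ and $H^1$, and $u^\pm=\max\{\pm u,0\}$. Functions are extended by zero, and $\int=\int_{\R^N}$.
\item $S_m(G)=\{u\in H^1_0(G):|u|_2=m\}$.
\item $c,C$ are positive constants that may change from line to line.
\end{itemize}

For $\eta\in(0,1]$ let
\[
I_\eta(u)=\frac12\int|\D u|^2-\frac\eta p\int(u^+)^p .
\]
Then $I_\eta\ge I_1\ge I$, and $I_1=I$ on nonnegative functions.

Bounded Palais--Smale sequences are provided by the monotonicity trick, in the form of Borthwick, Chang, Jeanjean and Soave \cite[Theorem 1.10]{BCJS}. We apply their theorem to $I_\eta+\frac12|\cdot|_2^2$, whose first two derivatives are H\"older continuous on bounded sets. It reads as follows.

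\begin{proposition}\label{Pmono}
Let $p$ be either of the two critical exponents and let $G=\Omega$ or $G=\Omega_R$. Let $D\subset\R^d$ be compact, $D_0\subset D$ closed, and $\gamma_0\in C(D,S_m(G))$. Assume that
\begin{equation}\label{minmax}
c_\eta:=\inf\Big\{\max_D I_\eta\circ\gamma:\ \gamma\in C(D,S_m(G)),\ \gamma=\gamma_0\text{ on }D_0\Big\}>\max_{D_0}I_\eta\circ\gamma_0
\end{equation}
for all $\eta\in[\eta_0,1]$. Then for a.e. $\eta\in[\eta_0,1]$ there are a bounded sequence $(u_n)_n$ in $S_m(G)$ and $\zeta_n\to0^+$ such that $I_\eta(u_n)\to c_\eta$ and, with $\lambda_n=-I_\eta'(u_n)[u_n]/m^2$:
\begin{itemize}
\item[(PS1)] $I_\eta'(u_n)+\lambda_nu_n\to0$ in $H^{-1}(G)$;
\item[(PS2)] if $I_\eta''(u_n)[\varphi,\varphi]+\lambda_n|\varphi|_2^2<-\zeta_n\|\varphi\|^2$ for all nonzero $\varphi$ in a subspace $Y$ of $\{\varphi:\int u_n\varphi=0\}$, then $\dim Y\le d$.
\end{itemize}
\end{proposition}

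Let $u\in H^1_0(G)$ solve $-\Delta u+\lambda u=|u|^{p-2}u$, with $G$ as above. Then $u$ is $C^2$ up to the boundary. Multiplying the equation by $X\cdot\D u$, for a smooth compactly supported vector field $X$, gives the Rellich identity
\begin{equation}\label{Rel}
\frac12\int_{\partial G}|\D u|^2X\cdot\nu=\int_G\Big[DX(\D u,\D u)-\operatorname{div}X\Big(\frac{|\D u|^2}2+\frac{\lambda u^2}2-\frac{|u|^p}p\Big)\Big].
\end{equation}
Take $X=x-x_0$, with a cut-off at infinity, and use $|\D u|_2^2+\lambda|u|_2^2=|u|_p^p$. This gives
\begin{equation}\label{Poh}
\int_{\partial G}|\D u|^2(x-x_0)\cdot\nu=
\begin{cases}4I(u)&\text{if }p=2+\frac4N,\\ -2\lambda|u|_2^2&\text{if }p=2^*.\end{cases}
\end{equation}

\medskip
From here to the end of Section \ref{S4} we take $p=2+\frac4N$. Weinstein's inequality \cite{We} states that
\begin{equation}\label{GN}
\frac1p\int|u|^p\le\frac12\Big(\frac{|u|_2}{m_0}\Big)^{4/N}\int|\D u|^2\qquad\forall u\in H^1(\R^N),
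\end{equation}
with equality for $u=U$. We also need a standard local version, of the kind used in \cite{OT}.

\begin{lemma}\label{Lloc}
There is $\e_0=\e_0(N)>0$ with the following property. If $u\in H^1(\R^N)$, $\chi\ge0$ is bounded and Lipschitz, and $\int_{\{\chi>0\}}u^2\le\e_0$, then
\[
\int\chi^2|u|^p\le\frac12\int\big(|\D(\chi u)|^2+|\D\chi|^2u^2\big).
\]
\end{lemma}

\begin{proof}
If $N\ge3$, the left-hand side is at most $\e_0^{2/N}|\chi u|_{2^*}^2$, and we apply the Sobolev inequality. If $N=2$, it equals $|\chi u^2|_2^2\le C|\D(\chi u^2)|_1^2$. We conclude by the Cauchy--Schwarz inequality, since $\D(\chi u^2)=2u\D(\chi u)-u^2\D\chi$ vanishes a.e. on $\{\chi=0\}$.
\end{proof}

The next lemma plays the role that the improved Moser--Trudinger inequality of \cite{ChLi} has for Liouville equations. To reach the resonant masses we need the threshold to be exactly $m_0^2$.

\begin{lemma}\label{Lconc}
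For all $m,\delta>0$ there is $L>0$ such that $I(u)\ge-L$ for every $u\in H^1(\R^N)$ with $|u|_2=m$ and
\[
\int_{B_\delta(y)}u^2\le m_0^2\qquad\forall y\in\R^N .
\]
\end{lemma}

\begin{proof}
Fix an integer $n\ge m^2/\e_0$ and let $s=\delta/(8n)$. Choose a maximal family of disjoint balls $B_s(x_i)$ with $\int_{B_s(x_i)}u^2>\e_0$. There are at most $n$ of them. Let $d(x)=\min_i|x-x_i|$, with $d\equiv+\infty$ if the family is empty. By maximality,
\begin{equation}\label{small}
\int_{B_s(y)}u^2\le\e_0\qquad\text{whenever }d(y)\ge2s .
\end{equation}
Set $\theta=\frac\pi2\min\{1,(d/s-3)^+\}$, $\chi=\cos\theta$ and $\chi_0=\sin\theta$. The set $\{\chi>0\}$ is a union of at most $n$ balls of radius $4s$, so each of its components lies in a ball of radius $\delta$. Applying \eqref{GN} to the restriction of $\chi u$ to each component, we get $I(\chi u)\ge0$. Moreover,
\[
|\D(\chi u)|^2+|\D(\chi_0u)|^2=|\D u|^2+|\D\theta|^2u^2,\qquad 1-\chi^p\le\tfrac p2\chi_0^2 .
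\]
Therefore
\begin{equation}\label{split}
I(u)\ge\frac12\int|\D(\chi_0u)|^2-\frac12\int\chi_0^2|u|^p-\frac{Cm^2}{s^2}.
\end{equation}
Take a locally finite family of Lipschitz functions $\psi_j\ge0$, supported in balls $B_s(y_j)$, with $\sum\psi_j^2=1$ and $\sum|\D\psi_j|^2\le C/s^2$. If $\psi_j\chi_0\not\equiv0$ then $d(y_j)\ge2s$. By \eqref{small}, Lemma \ref{Lloc} applies with each cut-off $\psi_j\chi_0$. Summing over $j$,
\[
\int\chi_0^2|u|^p\le\frac12\int|\D(\chi_0u)|^2+\frac{Cm^2}{s^2}.
\]
Inserting this in \eqref{split} we obtain $I(u)\ge-Cm^2/s^2$.
\end{proof}

Now fix $m>m_0$, and let $k\ge1$ be the integer such that
\begin{equation}\label{k}
km_0^2<m^2\le(k+1)m_0^2 .
\end{equation}
Consider the compact metrizable space of probability measures on $\mathbb S^{N-1}$, with the weak topology. Let $X_k$ be the set of measures supported on at most $k$ points. Let $X_k^\e$ be the set of measures whose support can be covered by $k$ closed balls of $\R^N$ of radius $\e$. These sets are compact, and $X_k^\e$ decreases to $X_k$ as $\e\searrow0$.

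The following lemma rests on the fundamental class of $X_k$, which goes back to \cite{BaCo}.

\begin{lemma}\label{Ltop}
There is $\e\in(0,1)$ such that the inclusion $X_k\hookrightarrow X_k^\e$ is not homotopic to a constant.
\end{lemma}

\begin{proof}
We use \v Cech cohomology with coefficients in $\mathbb Z_2$ (see \cite[Chapter 6]{Sp}). Put $X_0=\emptyset$. For $j\ge1$, the set $X_j\setminus X_{j-1}$ is a manifold without boundary of dimension $jN-1$, locally parametrized by $j$ distinct points and $j$ positive weights with sum $1$. So
\[
H^q(X_j,X_{j-1})=H^q_c(X_j\setminus X_{j-1})
\]
vanishes for $q\ge jN$ and is nontrivial for $q=jN-1$. By induction, $H^q(X_j)=0$ for $q\ge jN$. Since $N\ge2$, this gives $H^{kN-2}(X_{k-1})=0$, and the exact sequence of the pair yields $H^{kN-1}(X_k)\ne0$.

By the continuity of \v Cech cohomology, a nonzero class in $H^{kN-1}(X_k)$ is the restriction of a class on $X_k^\e$ when $\e$ is small. As $kN-1\ge1$, the statement follows.
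\end{proof}

Fix this $\e$, set $\delta=r\e/8$, and let $L$ be given by Lemma \ref{Lconc}. For $u\in S_m$ define
\[
w_u(y)=\Big(\int_{B_\delta(y)}u^2-m_0^2\Big)^+ .
\]
If $I(u)<-L$, then $w_u\not\equiv0$. If $w_u(y)>0$, then $|y|\ge r/2$, because $u=0$ in $B_r$. So for $I(u)<-L$ we can define $\beta(u)$ as the image of the probability measure $w_u\,dy/|w_u|_1$ under $\pi(y)=y/|y|$.

\begin{lemma}\label{Lbeta}
The map $\beta$ is continuous from $\{u\in S_m:I(u)<-L\}$ to $X_k^\e$.
\end{lemma}

\begin{proof}
Continuity follows from $|w_u-w_v|_1\le|B_\delta|\,|u^2-v^2|_1$. By \eqref{k}, the set $\{w_u>0\}$ cannot contain $k+1$ points at mutual distances at least $2\delta$. So it is covered by at most $k$ balls $B_{2\delta}(z_i)$ with $w_u(z_i)>0$. Since
\begin{equation}\label{pi}
|\pi(y)-\pi(z)|\le2|y-z|/|z|
\end{equation}
and $|z_i|\ge r/2$, the support of $\beta(u)$ is covered by the closed balls with centers $\pi(z_i)$ and radius $8\delta/r=\e$.
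\end{proof}

Let $D$ be the cone obtained from $X_k\times[0,1]$ by collapsing $X_k\times\{0\}$, and let $D_0=X_k\times\{1\}$. A measure in $X_k$ is determined by its moments of order at most $2k$. Hence $(\sigma,s)\mapsto\big(s\int\xi^\alpha d\sigma\big)_{|\alpha|\le2k}$ identifies $D$ with a compact subset of some $\R^d$.

\begin{proposition}\label{Plink}
There are $\eta_0\in(0,1)$, $\kappa>0$, $R_0>\varrho$ and $\gamma_0\in C(D,S_m(\Omega_{R_0}))$ such that, for all $R\ge R_0$ and $\eta\in[\eta_0,1]$, the level $c_\eta$ defined in \eqref{minmax} with $G=\Omega_R$ satisfies
\[
\max_{D_0}I_\eta\circ\gamma_0<-L\le c_\eta\le-\kappa .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{A family of single peaks.}
Recall that $m^2/k>m_0^2$ and $I(U)=0$. Approximating $U/m_0$ and rescaling, we find $\varphi\in C_c^\infty(B_1)$, with $\varphi\ge0$ and $|\varphi|_2=1$, and numbers $0<a<b$ such that
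\begin{equation}\label{ab}
\frac12\int|\D\varphi|^2<a,\qquad\frac1p\Big(\frac{m^2}k\Big)^{2/N}\int\varphi^p>b .
\end{equation}
Fix $\eta_0<1$ with $\eta_0b>a$, and write $\varphi_\tau=\tau^{-N/2}\varphi(\cdot/\tau)$.

Points have zero capacity for $N\ge2$. So there are Lipschitz functions $\vartheta:\R^N\to[0,1]$, equal to $0$ near the origin and to $1$ outside $B_1$, with $\|1-\vartheta\|$ arbitrarily small. We choose one such that $\vartheta\varphi(\cdot-z)/|\vartheta\varphi(\cdot-z)|_2$ satisfies \eqref{ab} for every $z\in\R^N$. Fix $T>\varrho$ such that $\vartheta(\cdot/T)=0$ in $B_\varrho$, and $\tau_0\in(0,\delta)$ such that $m^2(\eta_0b-a)\tau_0^{-2}>L$.

Let $\tau:[0,1]\to[\tau_0,T]$ be continuous, with $\tau=T$ on $[0,\frac12]$ and $\tau(1)=\tau_0$. For $\xi\in\mathbb S^{N-1}$ set
\[
v_{s,\xi}=\begin{cases}
\dfrac{\vartheta(\cdot/T)\,\varphi_T(\cdot-4sT\xi)}{|\vartheta(\cdot/T)\,\varphi_T(\cdot-4sT\xi)|_2},&0\le s\le\frac12,\\[10pt]
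\varphi_{\tau(s)}\big(\cdot-2\max\{\tau(s),\varrho\}\xi\big),&\frac12\le s\le1 .
\end{cases}
\]
The two definitions agree at $s=\frac12$, and $v_{0,\xi}$ does not depend on $\xi$. This is a continuous family in $S_1(\Omega_{R_0})$, with $R_0=4T$. By scaling, $v_{s,\xi}$ satisfies \eqref{ab} with $a$ and $b$ replaced by $a\tau(s)^{-2}$ and $b\tau(s)^{-2}$.

\smallskip
\textbf{Step 2.} \emph{Upper bounds.}
If $\sigma\in X_k$ has atoms $\xi_1,\dots,\xi_k$ and weights $t_i\ge0$, define
\[
\gamma_0(\sigma,s)=m\Big(\int v_{s,\xi}^2\,d\sigma(\xi)\Big)^{1/2}=m\Big(\sum_it_iv_{s,\xi_i}^2\Big)^{1/2}.
\]
The map $(f_1,\dots,f_k)\mapsto(\sum f_i^2)^{1/2}$ is continuous from $(H^1_0)^k$ to $H^1_0$, and $D$ is a quotient of the compact set of parameters $(t_i,\xi_i,s)$. So $\gamma_0\in C(D,S_m(\Omega_{R_0}))$. For $u=\gamma_0(\sigma,s)$ we have, pointwise,
\[
|\D u|^2\le m^2\sum_it_i|\D v_{s,\xi_i}|^2,\qquad u^p\ge m^p\sum_it_i^{p/2}v_{s,\xi_i}^p .
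\]
Also $\sum t_i^{p/2}\ge k^{-2/N}$, by convexity. Hence
\[
I_\eta(\gamma_0(\sigma,s))\le-m^2(\eta_0b-a)\,\tau(s)^{-2}\qquad\forall\eta\in[\eta_0,1].
\]
This gives $\max_{D_0}I_\eta\circ\gamma_0<-L$ and $c_\eta\le-\kappa$, with $\kappa=m^2(\eta_0b-a)T^{-2}$.

\smallskip
\textbf{Step 3.} \emph{Lower bound.}
Suppose that an admissible map $\gamma$ has $\max_DI_\eta\circ\gamma<-L$. Then $\beta\circ\gamma$ is defined on the whole cone, so the map $f:X_k\to X_k^\e$, $f(\sigma)=\beta(\gamma_0(\sigma,1))$, is homotopic to a constant.

On the other hand, $u=\gamma_0(\sigma,1)$ is supported in $\bigcup_iB_{\tau_0}(2\varrho\xi_i)$, so $\{w_u>0\}\subset\bigcup_iB_{2\delta}(2\varrho\xi_i)$. By \eqref{pi}, both $\sigma$ and $f(\sigma)$ are supported in $\bigcup_i\overline B_\e(\xi_i)$. Thus $(1-t)\sigma+tf(\sigma)$ is a homotopy in $X_k^\e$ between the inclusion and $f$. This contradicts Lemma \ref{Ltop}.
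\end{proof}

\section{Solving the approximating problems}\label{S3}

\begin{proposition}\label{Papprox}
There are $R_n\to\infty$, $\lambda_n\ge p\kappa/m^2$ and positive solutions $u_n\in H^1_0(\Omega_{R_n})$ of
\begin{equation}\label{Pn}
-\Delta u_n+\lambda_nu_n=u_n^{p-1}\qquad\text{in }\Omega_{R_n}
\end{equation}
such that $|u_n|_2\to m$, $-L\le I(u_n)\le-\kappa/2$, and
\begin{equation}\label{flux}
\int_{\partial\Omega}|\D u_n|^2\ge\frac{2\kappa}\varrho .
\end{equation}
\end{proposition}

\begin{proof}
Fix $R\ge R_0$. By Propositions \ref{Pmono} and \ref{Plink}, for a.e. $\eta\in[\eta_0,1]$ there is a bounded Palais--Smale sequence for $I_\eta$ on $S_m(\Omega_R)$ at a level in $[-L,-\kappa]$. Since $\Omega_R$ is bounded and $p$ is Sobolev-subcritical, a subsequence converges strongly. Its limit $v\in S_m(\Omega_R)$ solves $-\Delta v+\lambda v=\eta(v^+)^{p-1}$, and
\[
\lambda m^2=-pI_\eta(v)+\Big(\frac p2-1\Big)\int|\D v|^2\ge p\kappa .
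\]
Testing with $v^-$ gives $v\ge0$, and $v>0$ by the strong maximum principle. The function $u=\eta^{N/4}v$ solves $-\Delta u+\lambda u=u^{p-1}$, with $|u|_2=\eta^{N/4}m$ and $I(u)=\eta^{N/2}I_\eta(v)$. We take $R=R_n\to\infty$ and, for each $n$, an admissible $\eta_n$, so that $\eta_n\to1$ and $\eta_n^{N/2}\ge\frac12$.

Finally, $x\cdot\nu>0$ on $\partial B_{R_n}$, so \eqref{Poh} yields
\[
-2\kappa\ge4I(u_n)\ge\int_{\partial\Omega}|\D u_n|^2\,x\cdot\nu\ge-\varrho\int_{\partial\Omega}|\D u_n|^2 .\qedhere
\]
\end{proof}

\section{Blow-up analysis and proof of Theorem \ref{T1}}\label{S4}

In this section $u_n$, $\lambda_n$ and $R_n$ are those of Proposition \ref{Papprox}. We pass to subsequences without changing the notation.

\begin{proposition}\label{Plambda}
The sequence $(\lambda_n)_n$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $\lambda_n\to\infty$. We may assume that $u_n^2\,dx$ converges vaguely to a finite measure $\mu$. Then $Z=\{x:\mu(\{x\})\ge\e_0\}$ is finite. Set $e_n=|\D u_n|^2+\lambda_nu_n^2+u_n^p$. We claim that
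\begin{equation}\label{en}
e_n\to0\qquad\text{in }L^1_{\rm loc}(\R^N\setminus Z).
\end{equation}
Let $x\notin Z$, and choose $s>0$ such that $\int_{B_{4s}(x)}u_n^2\le\e_0$ for large $n$. For $0\le\chi\in C_c^\infty(B_{4s}(x))$, testing \eqref{Pn} with $\chi^2u_n$ gives
\[
\int|\D(\chi u_n)|^2+\lambda_n\int\chi^2u_n^2=\int\chi^2u_n^p+\int|\D\chi|^2u_n^2 .
\]
Together with Lemma \ref{Lloc}, this implies $\int\chi^2e_n\le C\int|\D\chi|^2u_n^2$. Taking $\chi=1$ on $B_{2s}(x)$ we get $\int_{B_{2s}(x)}u_n^2\le C/\lambda_n$. Taking next $\chi$ supported in $B_{2s}(x)$ and equal to $1$ on $B_s(x)$, we get $\int_{B_s(x)}e_n\le C/\lambda_n$. This proves \eqref{en}.

Extend the normal $\nu$ of $\partial\Omega$ to a smooth compactly supported field $X_0$. Let
\[
X=X_0+\sum_{z\in Z}\chi_z\,\big(X_0(z)-X_0\big),
\]
where $\chi_z$ is a smooth cut-off with values in $[0,1]$, equal to $1$ near $z$. We choose the supports of the $\chi_z$ disjoint and so small that $|X-X_0|\le\frac12$. Then $X\cdot\nu\ge\frac12$ on $\partial\Omega$, and $DX$ is supported in a compact set $K\subset\R^N\setminus Z$. For large $n$ the field $X$ vanishes on $\partial B_{R_n}$, so \eqref{Rel} and \eqref{en} give
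\[
\int_{\partial\Omega}|\D u_n|^2\le C\int_Ke_n\to0 .
\]
This contradicts \eqref{flux}.
\end{proof}

We may thus assume that $\lambda_n\to\lambda>0$. The identity $(\frac p2-1)|\D u_n|_2^2=\lambda_n|u_n|_2^2+pI(u_n)$ shows that $(u_n)_n$ is bounded in $H^1$. The exponent is Sobolev-subcritical and the domains $\Omega_{R_n}$ are uniformly smooth, so elliptic estimates bound $u_n$ in $C^{1,\alpha}(\overline\Omega_{R_n})$, uniformly in $n$.

Therefore $u_n$ converges, weakly in $H^1_0(\Omega)$ and in $C^1_{\rm loc}(\overline\Omega)$, to a solution $u\ge0$ of $-\Delta u+\lambda u=u^{p-1}$. By \eqref{flux} we have $u\not\equiv0$, hence $u>0$ in $\Omega$. So we can fix $\theta>0$ such that, for large $n$,
\begin{equation}\label{theta}
u_n>\theta\quad\text{on }\partial B_\varrho,\qquad\theta^{p-2}\le\lambda_n/2 .
\end{equation}

\begin{proposition}\label{Ptight}
Along a subsequence, the sets $E_n=\{u_n\ge\theta\}$ lie in a fixed ball.
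\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Choice of a direction.}
The functions $u_n$ are uniformly Lipschitz and bounded in $L^2$. Hence there is $J$, independent of $n$, such that $E_n$ is covered by unit balls centered at points $x_n^1,\dots,x_n^J\in E_n$. We may assume that, for each $j$, either $(x_n^j)_n$ is bounded, or $|x_n^j|\to\infty$ and $x_n^j/|x_n^j|\to\omega_j$. Suppose by contradiction that the second case occurs, say for $j=1$.

Since $N\ge2$, there is a unit vector $\omega$ that is different from all the $\omega_j$ and satisfies $\omega\cdot\omega_1>0$. The distance of every unbounded sequence $x_n^j$ from the half-line $\R_+\omega$ tends to infinity. Consequently there is $t_0>\varrho$ such that, for all large $n$,
\begin{equation}\label{tube}
u_n<\theta\quad\text{on }\overline B_\varrho(2t\omega),\qquad\forall t\ge t_0 .
\end{equation}

\smallskip
\textbf{Step 2.} \emph{Moving planes.}
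Fix a large $n$. For $t\in[t_0,R_n)$ set $x^t=x+2(t-x\cdot\omega)\omega$ and
\[
\Sigma_t=\{x\in B_{R_n}:\ x\cdot\omega>t,\ |x-2t\omega|>\varrho\},\qquad w_t(x)=u_n(x^t)-u_n(x).
\]
We claim that $w_t\ge0$ in $\Sigma_t$ for all such $t$.

If $x\cdot\omega>t$, then $|x^t|=|x-2t\omega|<|x|$. So both $\Sigma_t$ and its reflection lie in $B_{R_n}\setminus\overline B_\varrho\subset\Omega_{R_n}$. Therefore $\Delta w_t+c_t(x)w_t=0$ in $\Sigma_t$, with $c_t$ bounded uniformly in $t$.

On the hyperplane $\{x\cdot\omega=t\}$ we have $w_t=0$. On the rest of $\partial\Sigma_t$ we have $w_t>0$. Indeed, if $|x|=R_n$ then $u_n(x^t)>0=u_n(x)$. If $|x-2t\omega|=\varrho$, then $x^t\in\partial B_\varrho$, and $u_n(x^t)>\theta>u_n(x)$ by \eqref{theta} and \eqref{tube}. Every component of $\Sigma_t$ has boundary points off the hyperplane. So, by the strong maximum principle, $w_t\ge0$ in $\Sigma_t$ implies $w_t>0$ in $\Sigma_t$.

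We now use the maximum principle for open sets of small measure, as in \cite{BN}. It gives $w_t\ge0$ for $t$ close to $R_n$. Let $t_*$ be the infimum of those $t\ge t_0$ such that $w_s\ge0$ in $\Sigma_s$ for all $s\in[t,R_n)$. By continuity $w_{t_*}\ge0$, hence $w_{t_*}>0$ in $\Sigma_{t_*}$. Suppose that $t_*>t_0$, and choose a compact set $K\subset\Sigma_{t_*}$ with $|\Sigma_{t_*}\setminus K|$ small. For $s$ close to $t_*$ we have $K\subset\Sigma_s$ and $w_s>0$ on $K$, and $|\Sigma_s\setminus K|$ is still small. The same maximum principle gives $w_s\ge0$ in $\Sigma_s$, contrary to the definition of $t_*$. So $t_*=t_0$, and the claim holds.

\smallskip
\textbf{Step 3.} \emph{Conclusion.}
Let $x_n=x_n^1$, so that $u_n(x_n)\ge\theta$ and $x_n\cdot\omega\to\infty$. By \eqref{tube}, $x_n\in\Sigma_t$ for every $t\in[t_0,x_n\cdot\omega)$. By Step 2, the reflected points $(x_n)^t$ belong to $E_n$ for all these $t$. They fill a segment of length $2(x_n\cdot\omega-t_0)\to\infty$. This is impossible, since $E_n$ is covered by $J$ unit balls.
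\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) By Proposition \ref{Ptight} and \eqref{theta}, we have $-\Delta u_n+\frac{\lambda_n}2u_n\le0$ in the part of $\Omega_{R_n}$ lying outside a fixed ball. The comparison principle gives $u_n(x)\le Ce^{-c|x|}$, with $c$ and $C$ independent of $n$. Hence $u_n\to u$ in $L^2$ and in $L^p$. So $u$ is a positive, exponentially decaying solution of \eqref{Pm}, with $\lambda>0$ and $I(u)\le\liminf I(u_n)\le-\kappa/2$.

(ii) Let $m\le m_0$ and $u\in S_m$. Then $I(u)\ge0$ by \eqref{GN}. If $I(u)=0$, then $|u|$ is an extremal for \eqref{GN}. Its Euler--Lagrange equation and the strong maximum principle give $|u|>0$ in $\R^N$, whereas $u=0$ in $B_r$. Thus $I>0$ on $S_m$. If $\Omega^c$ is star-shaped, every solution satisfies $I(u)\le0$ by \eqref{Poh}, so there is none.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

From now on $N\ge3$, $p=2^*$, and $m>0$ is arbitrary. Let $S$ be the best Sobolev constant, $A=S^{N/2}$ and $c_*=A/N$. The Aubin--Talenti functions
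\[
W_{\delta,y}(x)=[N(N-2)]^{\frac{N-2}4}\Big(\frac\delta{\delta^2+|x-y|^2}\Big)^{\frac{N-2}2},\qquad\delta>0,\ y\in\R^N,
\]
satisfy $-\Delta W=W^{p-1}$ and $\int|\D W|^2=\int W^p=A$. We set
\[
\Lambda=\Big\{u\in S_m:\ \int(u^+)^p=A,\ \ \int(u^+)^p\frac x{|x|}=0\Big\}.
\]

\begin{lemma}\label{Lgap}
There is $\sigma>0$ such that $I_1\ge c_*+2\sigma$ on $\Lambda$.
\end{lemma}

\begin{proof}
The Sobolev inequality gives $I_1\ge c_*$ on $\Lambda$. Suppose that $u_n\in\Lambda$ and $I_1(u_n)\to c_*$. Then $(u_n^+)_n$ is a minimizing sequence for the Sobolev quotient. By \cite{Li2}, along a subsequence, $|u_n^+-W_{\delta_n,y_n}|_p\to0$ for suitable $\delta_n$ and $y_n$. In particular
\[
m^2\ge\int_{B_{\delta_n}(y_n)}(u_n^+)^2\ge c\,\delta_n^2 ,
\]
so $(\delta_n)_n$ is bounded. Moreover $\int_{B_r}W_{\delta_n,y_n}^p\to0$, because $u_n=0$ in $B_r$. These two facts force $\delta_n/|y_n|\to0$. But then $\big|\int(u_n^+)^px/|x|\big|\to A$, a contradiction.
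\end{proof}

The upper bound in the next proposition comes from the interaction of two bubbles, as in \cite{BaCo,BL,CP}.

\begin{proposition}\label{Plink2}
Let $D=\overline B_1\times[0,1]\subset\R^{N+1}$ and $D_0=\partial D$. There are $\gamma_0\in C(D,S_m)$, $\eta_0\in[\frac12,1)$ and $\bar c<2c_*$ such that the level \eqref{minmax}, with $G=\Omega$, satisfies
\[
\max_{D_0}I_\eta\circ\gamma_0<c_*+\sigma<c_*+2\sigma\le c_\eta\le\bar c\qquad\forall\eta\in[\eta_0,1].
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Two bubbles.}
The function $g(a)=A(a^2/2-a^p/p)$ attains its maximum $c_*$ on $[0,\infty)$ only at $a=1$. Fix $T>2$ such that $g(a)+g(b)\le-1$ and $a^p+b^p\ge2$ whenever $a,b\ge0$ and $a+b=T$.

Let $R\ge6+4\varrho$. Take a smooth cut-off $\vartheta$ with values in $[0,1]$, equal to $1$ on $B_{R^2}\setminus B_{2\varrho}$ and to $0$ outside $B_{2R^2}\setminus B_\varrho$. We require $|\D\vartheta|\le C$ in $B_{2\varrho}$ and $|\D\vartheta|\le CR^{-2}$ elsewhere. Fix $z$ with $|z|=3R$. For $\delta\in(0,1)$, $\xi\in\mathbb S^{N-1}$ and $a,b\in[0,T]$ put
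\[
W_1=W_{\delta,R\xi},\qquad W_2=W_{\delta,z},\qquad V=aW_1+bW_2,\qquad w=\vartheta V .
\]
In this step the constants do not depend on $R,\delta,\xi,a,b$. From $W_{\delta,y}(x)\le C\delta^{(N-2)/2}|x-y|^{2-N}$ we get
\[
\int|\D\vartheta|^2V^2+\int_{\{\vartheta\ne1\}}V^p\le C\delta^{N-2}R^{4-2N}.
\]
Let $\mathcal E=\int W_1^{p-1}W_2=\int W_1W_2^{p-1}$. Integrating over $B_\delta(R\xi)$ only, we see that
\begin{equation}\label{inter}
\mathcal E\ge c\,\delta^{N-2}R^{2-N}.
\end{equation}
For fixed $R$, both $\mathcal E$ and $|w|_2$ tend to $0$ as $\delta\to0$, uniformly in $\xi,a,b$.

We use the identity $\int|\D w|^2=\int\vartheta^2V(-\Delta V)+\int|\D\vartheta|^2V^2$ and the inequality
\[
(s+t)^p\ge s^p+t^p+(p-1)(s^{p-1}t+st^{p-1}),\qquad s,t\ge0,
\]
of \cite{CP}, which follows from $s(s+t)^{p-1}\ge s^p+(p-1)s^{p-1}t$ and its symmetric version. They give
\begin{equation}\label{two}
I(w)\le g(a)+g(b)+\mathcal E\,h(a,b)+C\delta^{N-2}R^{4-2N},
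\end{equation}
where $h(a,b)=ab-\frac{p-1}p(a^{p-1}b+ab^{p-1})$.

Since $h(1,1)=\frac2p-1<0$, there is a neighborhood $\mathcal V$ of $(1,1)$ on which $h\le-c$. By \eqref{inter} we can fix $R$ so large that $I(w)\le2c_*-c\,\mathcal E/2$ for $(a,b)\in\mathcal V$ and all $\delta$. Outside $\mathcal V$ we have $g(a)+g(b)\le2c_*-c$. Hence $\max_{\xi,a,b}I(w)<2c_*$ for all small $\delta$.

\smallskip
\textbf{Step 2.} \emph{The map $\gamma_0$.}
For $(y,t)\in D$, write $y=s\xi$ with $s\in[0,1]$. Let $w(y,t)$ be the function $w$ with $a=tTs$ and $b=tT(1-s)$. It depends continuously on $(y,t)$, and $w(y,0)=0$. By Step 1 and \eqref{two}, we can fix $\delta$ so small that:
\begin{itemize}
\item $|w|_2<m$ and $I(w)<2c_*$ on $D$, and $I(w)<c_*+\sigma$ on $\partial D$;
\item $\int w^p>A$ for $t=1$, and $y\cdot\int w^px/|x|>0$ for $|y|=1$, $t>0$.
\end{itemize}
Let $\psi\in C_c^\infty(\R^N\setminus\overline B_{2R^2})$ be radial and nonnegative, with $|\psi|_2=1$. By dilation we can make $|\D\psi|_2$, and hence $|\psi|_p$, as small as we wish. Define
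\[
\gamma_0=w+(m^2-|w|_2^2)^{1/2}\psi\in S_m .
\]
For a suitable $\psi$ we have $\int(m\psi)^p<A$, and the two strict bounds on $I(w)$ remain true for $I(\gamma_0)$. By continuity they also hold for $I_\eta(\gamma_0)$ with $\eta\in[\eta_0,1]$, if $\eta_0$ is close to $1$. We set $\bar c=\max_DI_{\eta_0}\circ\gamma_0$.

\smallskip
\textbf{Step 3.} \emph{Linking.}
For an admissible $\gamma$ consider the map
\[
F=(F_1,F_2)=\Big(\int(\gamma^+)^p\frac x{|x|},\ \int(\gamma^+)^p-A\Big):\ D\to\R^N\times\R .
\]
We have $F_2<0$ for $t=0$ and $F_2>0$ for $t=1$. Since $\psi$ is radial, $y\cdot F_1>0$ for $|y|=1$ and $t>0$. So the linear homotopy between $F$ and $(y,t)\mapsto(y,t-\frac12)$ has no zero on $\partial D$, and $F$ has a zero by the Brouwer degree. This means that $\gamma(D)$ meets $\Lambda$. Lemma \ref{Lgap} and $I_\eta\ge I_1$ give $c_\eta\ge c_*+2\sigma$.
\end{proof}

To analyze the weak limits we need two known results.
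\begin{itemize}
\item[(A)] (Grigor'yan, Netrusov and Yau \cite[Theorem 1.1]{GNY}, after Korevaar \cite{Ko}.) Let $\mu$ be a finite non-atomic Borel measure on $\R^N$ and let $\ell\ge1$. There are $\ell$ annuli $\{a_i\le|x-x_i|<b_i\}$, with $0\le a_i<b_i<\infty$, each of measure at least $c(N)\mu(\R^N)/\ell$, such that the larger annuli $\{a_i/2\le|x-x_i|<2b_i\}$ are disjoint.
\item[(B)] (Struwe \cite{St}; see also \cite{BaCo}.) Let $G$ be a smooth bounded domain. If a nonnegative Palais--Smale sequence for $I$ in $H^1_0(G)$ converges weakly to $0$, then its level is an integer multiple of $c_*$.
\end{itemize}
In the next lemma, the argument for $\lambda\ge0$ is the one of \cite{BCJS2,AM}. Bounds on the multiplier in terms of the Morse index also appear in \cite{CLY}.

\begin{lemma}\label{Lweak}
Let $\eta_n\in[\frac12,1]$, $\zeta_n\to0^+$, and let $(u_n)_n\subset S_m$ be bounded. Assume that (PS1) and (PS2) hold with $\eta_n$ in place of $\eta$ and with $d=N+1$. Assume also that $\eta_n\to\eta$, $\lambda_n\to\lambda$ and $u_n\rightharpoonup u$. Then:
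\begin{itemize}
\item[(a)] $\lambda\ge0$, $u\ge0$ and $-\Delta u+\lambda u=\eta u^{p-1}$. The form
\[
q(\varphi)=\int\big(|\D\varphi|^2+(\lambda-(p-1)\eta(u^+)^{p-2})\varphi^2\big)
\]
has index at most $N+1$ on $\{\varphi\in H^1_0(\Omega):\int u\varphi=0\}$.
\item[(b)] If $\lambda>0$, then $|u|_2=m$.
\item[(c)] $\lambda m^2\le C(N)$.
\item[(d)] If $\eta=1$, $\lambda=0$, $u=0$ and $I_1(u_n)\to c$, then $c$ is an integer multiple of $c_*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Passing to the limit in (PS1) gives $-\Delta u+\lambda u=\eta(u^+)^{p-1}$. Suppose that $q$ is negative definite on a space $Y\subset\{\int u\varphi=0\}$ of dimension $N+2$. Since $(u_n^+)^{p-2}\rightharpoonup(u^+)^{p-2}$ in $L^{N/2}$, the uniformly bounded forms $q_n=I_{\eta_n}''(u_n)+\lambda_n|\cdot|_2^2$ converge to $q$ on $Y$. The maps $P_n\varphi=\varphi-m^{-2}(\int u_n\varphi)u_n$ converge to the identity on $Y$. Hence, for large $n$, we have $\dim P_nY=N+2$ and $q_n\le-c\|\cdot\|^2$ on $P_nY$. This contradicts (PS2).

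In particular, $q$ has index at most $N+2$ on $H^1_0(\Omega)$. If $\lambda<0$, there are $N+3$ functions with disjoint supports in $\Omega$ and $\int(|\D\varphi|^2+\lambda\varphi^2)<0$, which is impossible. So $\lambda\ge0$, and testing the equation with $u^-$ gives $u\ge0$.

\smallskip
(b) If $|y_n|\to\infty$, any weak limit $v\in H^1(\R^N)$ of $u_n(\cdot+y_n)$ solves $-\Delta v+\lambda v=\eta(v^+)^{p-1}$ in $\R^N$. The Pohozaev identity gives $\lambda|v|_2^2=0$, so $v=0$. It follows that $\sup_y\int_{B_1(y)}|u_n-u|^2\to0$. By Lions' lemma \cite[Lemma I.1]{Li1}, $u_n\to u$ in $L^s$ for all $s\in(2,p)$.

Fix $s\in(2,p)$ with $s\ge p-1$, and let $H(t)=\max\{-1,\min\{t,1\}\}$. Then
\[
|t|^{p-1}|H(t)|\le|t|^s,\qquad t^2\le tH(t)+|t|^s .
\]
Let $\chi_R$ be a cut-off equal to $0$ in $B_R$ and to $1$ outside $B_{2R}$, with $|\D\chi_R|\le1/R$. Testing (PS1) with $\chi_RH(u_n)$, we obtain
\[
\lambda_n\int\chi_Ru_nH(u_n)\le\int\chi_R|u_n|^s+\frac CR+o(1).
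\]
Therefore $\limsup_n\int_{\{|x|>2R\}}u_n^2\le C\int_{\{|x|>R\}}u^s+C/R$. Letting $R\to\infty$ we conclude that $u_n\to u$ in $L^2$.

\smallskip
(c) We may assume $\lambda>0$. By (b) and the equation, $\lambda m^2\le M:=\int u^p$. Apply (A) to $\mu=u^pdx$ with $\ell=N+3$. There are Lipschitz functions $\chi_i$, equal to $1$ on the annuli and vanishing outside the larger annuli, with $\int|\D\chi_i|^N\le C(N)$. Testing the equation with $u\chi_i^2$ and using the H\"older inequality, we find
\[
q(u\chi_i)=\int u^2|\D\chi_i|^2-(p-2)\eta\int u^p\chi_i^2\le CM^{2/p}-cM,
\]
where $c$ and $C$ depend only on $N$. The $N+3$ functions $u\chi_i$ are nonzero and mutually $q$-orthogonal. By (a), $q(u\chi_i)\ge0$ for some $i$. So $M\le C(N)$.

\smallskip
(d) In this case $I_1'(u_n)\to0$ in $H^{-1}(\Omega)$. We first show that the convergence also holds in the dual of $\mathcal D^{1,2}_0(\Omega)$, the completion of $H^1_0(\Omega)$ in the norm $|\D\cdot|_2$.

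Let $\varphi\in H^1_0(\Omega)$ with $|\D\varphi|_2=1$, and let $\varphi_t=e^{t\Delta}\varphi$ be its evolution under the Dirichlet heat semigroup. The spectral theorem gives
\[
\|\varphi-\varphi_t\|\le1+\sqrt t,\qquad|\Delta\varphi_t|_2\le1/\sqrt t .
\]
Fix $s>p$ so close to $p$ that $(p-1)\frac s{s-1}\ge2$. Then $(u_n^+)^{p-1}$ is bounded in $L^{s/(s-1)}$. The Dirichlet heat kernel is dominated by the Gaussian kernel, so $|\varphi_t|_s\le Ct^{-\alpha}|\varphi|_p\le Ct^{-\alpha}$, with $\alpha=\frac N2(\frac1p-\frac1s)>0$. Writing $\varphi=(\varphi-\varphi_t)+\varphi_t$, we obtain
\[
|I_1'(u_n)[\varphi]|\le(1+\sqrt t)\,\|I_1'(u_n)\|_{H^{-1}}+\frac m{\sqrt t}+Ct^{-\alpha}.
\]
The assertion follows by letting first $n\to\infty$ and then $t\to\infty$.

Testing with $u_n^-$ gives $|\D u_n^-|_2\to0$. So $(u_n^+)_n$ is a nonnegative Palais--Smale sequence for $I$ in $\mathcal D^{1,2}_0(\Omega)$ at the level $c$, and it converges weakly to $0$. The Kelvin transform preserves $|\D\cdot|_2$ and $|\cdot|_p$. It maps $\mathcal D^{1,2}_0(\Omega)$ onto $H^1_0(G)$, where $G=\{x/|x|^2:x\in\Omega\}\cup\{0\}$ is a smooth bounded domain. We conclude by (B).
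\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Propositions \ref{Pmono} and \ref{Plink2}, there are $\eta_j\to1$ such that each $I_{\eta_j}$ has a bounded sequence at the level $c_{\eta_j}$ satisfying (PS1) and (PS2), with $d=N+1$. By Lemma \ref{Lweak}(a) and (c), its multipliers converge, along a subsequence, to a number in $[0,C(N)/m^2]$.

For each $j$ we select a term $v_j$ far enough along the $j$-th sequence. In this way we obtain a sequence $(v_j)_j$ that satisfies (PS1) and (PS2) with the parameters $\eta_j$, has bounded multipliers $\lambda_j$, and is such that $I_{\eta_j}(v_j)-c_{\eta_j}\to0$. This sequence is bounded, because
\[
\frac1N\int|\D v_j|^2=I_{\eta_j}(v_j)+\frac{\lambda_jm^2}p .
\]
Up to a subsequence, $v_j\rightharpoonup u$, $\lambda_j\to\lambda$ and $I_1(v_j)\to c\in(c_*,2c_*)$.

We apply Lemma \ref{Lweak} once more, now with $\eta=1$. It gives $\lambda\ge0$, $u\ge0$, $-\Delta u+\lambda u=u^{p-1}$ and $\widetilde i(u)\le N+1$. If $\lambda>0$, then $|u|_2=m$ by (b), and $u>0$ by the strong maximum principle. This is the required solution.

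Suppose that $\lambda=0$. Since $c\in(c_*,2c_*)$, part (d) shows that $u\ne0$. So $u$ is a positive solution of $\Delta u+u^{p-1}=0$, with $|u|_2\le m$ and $i(u)\le N+2$. Under \eqref{NE} we must have $|u|_2=m$, and (ii) is proved.

It remains to exclude $\lambda=0$ under the assumptions of (i). Since $u$ is positive and superharmonic, $u(x)\ge c|x|^{2-N}$ for $|x|\ge\varrho$. For $N\in\{3,4\}$ this contradicts $u\in L^2$. If $\Omega^c$ is star-shaped with respect to $x_0$, then \eqref{Poh} gives
\[
\int_{\partial\Omega}|\D u|^2(x-x_0)\cdot\nu=0 .
\]
But $|\D u|>0$ on $\partial\Omega$ by Hopf's lemma, while $(x-x_0)\cdot\nu$ is nonpositive and has integral $-N|\Omega^c|<0$. This contradiction completes the proof.
\end{proof}

\end{document}
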